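# Correlation induced localization of lattice trapped bosons in a Lieb-Liniger gas at every coupling and system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an arbitrary number of mutually non-interacting bosonic impurities in an optical lattice, coupled by a contact interaction to a Lieb-Liniger gas. We prove that the exact ground state consists of a single impurity cluster whose diameter has exponential tails. This holds for every nonzero coupling of either sign and every mass ratio, with bounds independent of the system size and of the lattice depth. Consequently the uncorrelated regime seen in few-well simulations disappears in large systems. For deep lattices we prove that the ground state approaches a superposition of states with all impurities in one well, with an error independent of the number of wells.

## 1. Introduction

Impurities in a quantum gas deform their surroundings and thereby act on each other. For lattice trapped impurities in a condensate, the resulting clustering was predicted within polaron models [1]. Keiler, Krönke and Schmelcher [2] went beyond such models by simulating three impurities in a triple well together with ten to thirty bath atoms. As the lattice depth and the coupling grow, they found a cross-over from an uncorrelated state to one in which all impurities share a well, and they inferred the form of the wave function from their data. A direct repulsion between the impurities was added in [3].

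Related bound states have been obtained in traps [4], in a Fermi gas [5] and in small Bose-Hubbard chains [6]. For the homogeneous Bose gas, Will, Astrakharchik and Fleischhauer [7] computed bipolaron energies by mean-field theory and quantum Monte Carlo, and reported numerical evidence for a five-impurity bound state. These results rest on approximations, special parameters or finite simulations. Rigorous bounds on the radius of a multipolaron exist for the Fröhlich model, under the assumption that it is bound [8]. There the bath is harmonic and can be integrated out. The Lieb-Liniger gas [9] is interacting and gapless, and the interaction it induces is long-ranged [10] and not known explicitly.

Here we prove localization for the full Hamiltonian of [2], for any number of impurities and uniformly in the size of the system. To our knowledge no such bound on the ground state was known. The key step shows that splitting the impurities between disjoint regions of length $\ell$ costs an energy of at least $c/\ell$. This exceeds the kinetic cost $\ell^{-2}$ of resolving these regions. Two ideas are borrowed from random media: the convexity of moments of a partition function [11], and the use of a change of measure in a corridor to make such a convexity inequality strict in low dimension [12]. The new ingredient is a local test by which the paths of the interacting bath reveal an impurity.

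Section 3 states the results and section 4 derives them. Two technical estimates are proved in the appendices.

## 2. Setup, Hamiltonian and methodology

We set $\hbar=m_B=1$ and measure lengths in units of the lattice spacing. A ring of length $L\ge2$ carries $N\ge2$ impurities of mass $m$ at positions $x_a$ and $N_B$ bath atoms at positions $y_j$. Distances are taken on the ring. The Hamiltonian is

$$H=\sum_a h_a+H_B+g\sum_{a,j}\delta(x_a-y_j),\tag{1}$$

$$h=-\frac{\partial_x^2}{2m}+V(x),\qquad H_B=-\frac12\sum_j\partial_j^2+\gamma\sum_{i<j}\delta(y_i-y_j),$$

with $g\ne0$, $0<\gamma<\infty$ and $0\le V\le V_0$. The *lattice case* is $V=V_0\sin^2(\pi x)$ with $L=k$ wells. The density $N_B/L$ lies in a fixed interval $[n_-,n_+]$ with $n_->0$. Positive constants $c,C$ depend only on $N,m,g,\gamma,n_\pm$ and $V_0$. They never depend on $L$, $N_B$ or the sets $A_a$ below.

We also use two kinds of confined systems.

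- **(M)** Impurity $a$ is confined by Dirichlet conditions to an open arc $A_a$ of length $\ell$, with $1\le\ell\le L/2$.
- **(P)** Two impurities are pinned at the points $A_a=\{x_a\}$. Here we put $N=2$, $1/m=0$, $V=0$ and $\ell=1$.

Their ground state energies are denoted by $E(A_1,\dots,A_N)$. Each of our Hamiltonians has a unique positive ground state when no exchange symmetry is imposed. For (1) it is therefore the bosonic ground state, whose energy we call $E_0$.

Let $\Psi$ be the ground state of the system under discussion and $E$ its energy. We write $\langle\cdot\rangle$ and $P$ for averages and probabilities with respect to $\Psi^2$. For a Lipschitz function $f$ of the configuration $\xi=(x,y)$,

$$\langle f\Psi|H-E|f\Psi\rangle=\langle\Gamma(f)\rangle,\qquad \Gamma(f)=\frac1{2m}\sum_a|\partial_{x_a}f|^2+\frac12\sum_j|\partial_jf|^2 .\tag{2}$$

In imaginary time, $\Psi$ defines a stationary reversible Markov process $\xi_t$, for which we use the same notation. Its law on $[0,\tau]$ is Wiener measure weighted by $e^{\tau E}\Psi(\xi_0)\Psi(\xi_\tau)$ and the Feynman-Kac factor. Contact potentials enter this factor through the local times $\mathcal L(u)=\int\delta(u_t)\,dt$. We need two standard inequalities:

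$$\langle f(\xi_0)f(\xi_\tau)\rangle\ge\langle f^2\rangle-\tau\langle\Gamma(f)\rangle,\tag{3}$$

$$P\Big(\operatorname*{osc}_{0\le t\le\tau}f(\xi_t)>\varepsilon\Big)\le C\exp\Big(-\frac{c\,\varepsilon^2}{\tau\sup\Gamma(f)}\Big).\tag{4}$$

The first is the spectral theorem. The second follows from the Lyons-Zheng decomposition [13], which writes $f(\xi_t)-f(\xi_0)$ as half the difference of a forward and a backward martingale increment, each with quadratic variation at most $2\tau\sup\Gamma(f)$.

## 3. Ground state localization

Let $\operatorname{diam}x=\max_{a,b}|x_a-x_b|$ be the size of the impurity cloud.

**Theorem 1.** *There are constants $\kappa>0$ and $C$, independent of $L$ and $N_B$, such that the ground state of (1) satisfies*

$$\big\langle e^{2\kappa\operatorname{diam}x}\big\rangle\le C.\tag{5}$$

*In the lattice case, $\kappa$ and $C$ can also be chosen independent of $V_0\ge0$.*

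The first statement needs no periodicity and includes $V=0$. For deep lattices we can identify the state. Let $w_i$ be the lowest Bloch function of $h$, restricted to the $i$-th well and normalized. It plays the role of a Wannier state.

**Theorem 2.** *In the lattice case there are constants $V_*$ and $C$, independent of $k$, $N_B$ and $V_0$, such that for $V_0\ge V_*$*

$$\Big\|\Psi-\frac1{\sqrt k}\sum_{i=1}^k w_i^{\otimes N}\otimes\Psi_B^i\Big\|^2\le C\,V_0^{-1/8}.\tag{6}$$

*The $\Psi_B^i$ are normalized bath states and are lattice translates of each other.*

For $N=k=3$ this is the form proposed in [2]. The observables studied there are the natural populations $n_{Ai}$ of the impurities, normalized to sum to one, and the variance of the number $n_i$ of impurities in a well. Let $P_2$ be the probability that two given impurities lie in the same well.

**Corollary 3.** *In the lattice case, with constants independent of $k$, $N_B$ and $V_0$,*

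$$\max_i n_{Ai}\le\frac Ck,\qquad P_2\ge\max\{c,\;1-CV_0^{-1/8}\},\qquad (\Delta n_i)^2=\frac Nk\Big[1+(N-1)P_2-\frac Nk\Big].$$

An uncorrelated state has $n_{A0}=1$ and $P_2=1/k$. At fixed density, any nonzero coupling excludes it once $k$ is large. The uncorrelated region of the cross-over diagram in [2] is thus a finite-size effect. For $N=k=3$, the values $P_2=1/3$ and $P_2=1$ reproduce the variances $2/3$ and $2$ found there.

## 4. Physical mechanisms and state characterization

We first bound the energy needed to separate the impurities. We then deduce the size of the cluster and, finally, the form of the deep-lattice state.

### 4.1. Mechanism of the localization

**Proposition 4.** *Suppose that $A_1\cap A_2=\emptyset$ in case (M), or that $|x_1-x_2|\ge1/2$ in case (P). Then*

$$E(A_1,\dots,A_N)\ge\frac1N\sum_aE(A_a,\dots,A_a)+\frac c\ell.\tag{7}$$

The excess energy in (7) will turn out to be the rate at which the bath paths reveal where the impurities are. We bound this rate with the following test.

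Consider a time slab of duration $\tau$. Write the path of each bath atom as the linear interpolation of its endpoints, lifted to the real line, plus a bridge $\beta$. Call the map $\beta\to-\beta$ a *flip*. Let $J_z=(z-4d,z+4d)$. If exactly one bath atom visits $J_z$ during the slab, and both its path and its flipped path stay in $J_z$, let $\sigma_z$ be the sign of its bridge at the middle of the slab. Otherwise put $\sigma_z=0$.

The variable $\sigma_z$ depends on the bath paths only and is invariant under time reversal of the slab. For the slab $[0,\tau]$, let $u_z(\xi)$ be the mean of $\sigma_z$ conditioned on $\xi_0=\xi$. Let $U$ be the set of $z$ with $J_z\subset A_1$ in case (M), or with $|z-x_1|<d$ in case (P).

**Lemma 5.** *Under the assumptions of Proposition 4 there are constants $0<d<1/20$ and $\tau>0$ such that $\int_U\langle u_z^2\rangle\,dz\ge c$.*

The lemma says that an impurity deflects a nearby bath atom. It is proved in appendix B.

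*Proof of Proposition 4.* Let $\omega$ denote the bath paths on $[0,T]$. Let $W$ be their Wiener measure, with Lebesgue initial distribution and weight $\exp[-\gamma\sum_{i<j}\mathcal L(y_i-y_j)]$. Define the partition function of one impurity in the environment $\omega$,

$$Z_a(\omega)=\int_{A_a}dx\;\mathbb E_x\Big[e^{-\int_0^TV(X_t)dt-g\sum_j\mathcal L(X-y_j)};\ X\text{ stays in }A_a\Big],$$

where $X$ is Brownian motion with variance $t/m$. In case (P), $Z_a=\exp[-g\sum_j\mathcal L(x_a-y_j)]$. Each $Z_a$ is positive and has finite moments. Introduce the probability measures

$$dQ=\frac{\prod_aZ_a\,dW}{\mathcal Z},\qquad dQ_a=\frac{Z_a^N\,dW}{\mathcal Z_a}.\tag{8}$$

By the Feynman-Kac formula, $-T^{-1}\ln\mathcal Z\to E(A_1,\dots,A_N)$ and $-T^{-1}\ln\mathcal Z_a\to E(A_a,\dots,A_a)$ as $T\to\infty$. In the sum of the relative entropies $S(Q|Q_a)=\int\ln(dQ/dQ_a)\,dQ$, all terms $\ln Z_a$ cancel:

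$$\sum_aS(Q|Q_a)=\sum_a\ln\mathcal Z_a-N\ln\mathcal Z.$$

Relative entropies are nonnegative, so

$$N E(A_1,\dots,A_N)-\sum_aE(A_a,\dots,A_a)\ge\limsup_{T\to\infty}\frac{S(Q|Q_2)}T.\tag{9}$$

By Lemma 5 and averaging over the offset, there is a grid of points $z\in U$ with spacing $8d$ on which $\sum_z\langle u_z^2\rangle\ge c$. The corresponding intervals $J_z$ are disjoint, do not meet $A_2$, and number at most $C\ell$. Divide $[0,T]$ into consecutive pairs of slabs and put

$$Y=\sum_{z}\ \sum_{\text{pairs}}\sigma_z^{\text{first}}\,\sigma_z^{\text{second}}.$$

This sum has $M\le C\ell T$ terms. We compare its behaviour under $Q_2$ and under $Q$.

Under $Q_2$ no impurity enters any $J_z$. Whenever $\sigma_z\ne0$ in some slab, flip the atom concerned. This preserves Wiener measure. It also preserves all local times in the weight, because the atom meets no other particle in that slab, before or after the flip. It reverses this one sign and leaves all the others unchanged. These flips commute, so conditionally on their orbit the nonzero signs are independent and uniform. Hence

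$$\int e^{\lambda Y}dQ_2\le e^{\lambda^2M/2}\qquad\text{for all }\lambda.$$

The measure $Q$ is the bath marginal of the Feynman-Kac measure of the confined system. Far from the times $0$ and $T$, the law of the latter on two adjacent slabs converges to that of the process $\xi_t$. The Markov property and reversibility give

$$\big\langle\sigma_z^{[-\tau,0]}\sigma_z^{[0,\tau]}\big\rangle=\langle u_z^2\rangle .$$

This is reflection positivity in imaginary time. Thus $\int Y\,dQ\ge cT$ for large $T$.

The entropy inequality $S(Q|Q_2)\ge\lambda\int Y\,dQ-\ln\int e^{\lambda Y}dQ_2$, optimized over $\lambda$, now yields

$$S(Q|Q_2)\ge\frac{(cT)^2}{2M}\ge\frac{c'T}{\ell}.$$

Together with (9) this proves (7). ∎

### 4.2. Size of the cluster

We prove the first part of Theorem 1. Put $\chi_z(x)=\sqrt{2/\ell}\,\cos[\pi(x-z)/\ell]$ for $|x-z|<\ell/2$ and $\chi_z=0$ elsewhere. Then $\int\chi_z^2\,dz=1$ and $\int\chi_z'^2\,dz=\pi^2/\ell^2$. With $\Phi_{\mathbf z}=\Phi\prod_a\chi_{z_a}(x_a)$, the IMS localization formula reads

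$$\langle\Phi|H|\Phi\rangle=\int\langle\Phi_{\mathbf z}|H|\Phi_{\mathbf z}\rangle\,d\mathbf z-\frac{N\pi^2}{2m\ell^2}\|\Phi\|^2 .$$

Suppose that $\Phi$ is supported in $\{\operatorname{diam}x\ge2\ell\}$. For every nonzero $\Phi_{\mathbf z}$, two of the $N$ arcs are then disjoint. Since $E(A,\dots,A)\ge E_0$, Proposition 4 bounds the energy of $\Phi$ from below by $E_0+c/\ell-N\pi^2/(2m\ell^2)$.

Choose $\ell=\max\{1,N\pi^2/(mc)\}$. We may assume $L\ge4\ell$, since otherwise (5) is trivial. With $b=2\ell$ and $\Delta=c/(2\ell)$ we obtain

$$\langle\Phi|H-E_0|\Phi\rangle\ge\Delta\|\Phi\|^2\quad\text{whenever }\operatorname{supp}\Phi\subset\{\operatorname{diam}x\ge b\}.\tag{10}$$

Exponential decay follows by Agmon's argument [14]. Take $f=(e^{\kappa(\operatorname{diam}x-b)}-1)_+$ with $\kappa^2=m\Delta/4$. Then

$$\Gamma(f)\le\frac{\kappa^2}{m}(f+1)^2\le\frac\Delta2(f^2+1).$$

Equations (2) and (10) give $\langle f^2\rangle\le1$, and therefore $\langle e^{2\kappa\operatorname{diam}x}\rangle\le4e^{2\kappa b}$. This is (5).

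### 4.3. State characterization

We turn to the lattice case. In this subsection the constants do not depend on $V_0$.

**Pinned impurities.** Let $\mathcal E(x)$ be the ground state energy of the bath in the potential $g\sum_a\delta_{x_a}$. Let $E_*$ be its value when all $x_a$ coincide, which by translation invariance does not depend on their position. Label the impurities so that $|x_1-x_2|=\operatorname{diam}x$, and write the potential as a convex combination,

$$g\sum_a\delta_{x_a}=\frac2N\cdot\frac{Ng}2(\delta_{x_1}+\delta_{x_2})+\sum_{a\ge3}\frac1N\cdot Ng\,\delta_{x_a}.$$

A ground state energy is concave in the potential, so $\mathcal E\ge E_*$. Proposition 4 in case (P), with coupling $Ng/2$, improves this by a constant $\Delta_*>0$ when $\operatorname{diam}x\ge1/2$. Consequently

$$H\ge\sum_ah_a+E_*+\Delta_*\mathbf 1\{\operatorname{diam}x\ge1/2\}.\tag{11}$$

**Upper bound.** Let $e_0$ be the lowest eigenvalue of $h$. It is also the lowest Neumann eigenvalue of a single well, with eigenfunction $w_i$. For large $V_0$ the harmonic approximation gives $e_0\le C\sqrt{V_0}$ and a Neumann gap larger than one. Neumann bracketing then yields

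$$h\ge e_0+(1-\Pi),\qquad\Pi=\sum_i|w_i\rangle\langle w_i|.\tag{12}$$

In the well at the origin $V\ge4V_0x^2$, so its orbital $w$ obeys $\int x^2w^2\le CV_0^{-1/2}$. Cut $w$ off smoothly in $1/4\le|x|\le1/2$. This raises its energy by at most $CV_0^{-1/2}$.

As a trial state, put all impurities in this orbital and the bath in the ground state for the potential $Ng\,\delta_0$. Let $n_*(y)$ be the density of that bath state. By Lemma 6(i) below, $\sqrt{n_*}$ is bounded in $H^1(-\frac12,\frac12)$, and hence $|n_*(y)-n_*(0)|\le C|y|^{1/2}$ there. Since $\int|x|^{1/2}w^2\le CV_0^{-1/8}$, we find

$$E_0\le Ne_0+E_*+CV_0^{-1/8}.\tag{13}$$

*End of the proof of Theorem 1.* For $V_0\ge V_*$ with $V_*$ large, (11) and (13) imply (10) with $b=1/2$ and $\Delta=\Delta_*/2$. For $V_0\le V_*$, section 4.2 applies with the common bound $V_*$. ∎

*Proof of Theorem 2.* Equations (11) and (13) give

$$\sum_a\langle\Psi|h_a-e_0|\Psi\rangle+\Delta_*P(\operatorname{diam}x\ge1/2)\le CV_0^{-1/8}.$$

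By (12), $\|(1-\Pi^{\otimes N})\Psi\|^2\le CV_0^{-1/8}$. Moreover $\langle V(x_a)\rangle\le C\sqrt{V_0}$. Except with probability $CV_0^{-1/2}$, every impurity therefore lies within $1/4$ of the centre of its well, and then impurities in different wells are at least $1/2$ apart.

It follows that the projector $\Theta$ onto configurations with all impurities in one well satisfies

$$\|(1-\Theta)\Psi\|^2\le CV_0^{-1/8}.\tag{14}$$

It commutes with $\Pi^{\otimes N}$, so $\Psi$ is within the required distance of $\Pi^{\otimes N}\Theta\Psi=\sum_iw_i^{\otimes N}\otimes\tilde\Psi_B^i$. The ground state is invariant under lattice translations, so the $\tilde\Psi_B^i$ are translates of each other. Normalizing them gives (6). ∎

*Proof of Corollary 3.* The natural orbitals can be chosen as Bloch functions $\phi$, for which $|\phi|^2$ has weight $1/k$ in each well. Let $\xi'$ denote all coordinates except $x_1$. By the Cauchy-Schwarz inequality and (5), the population of $\phi$ is

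$$\int d\xi'\Big|\int\bar\phi\,\Psi\,dx_1\Big|^2\le\sup_{x_2}\int|\phi(x)|^2e^{-2\kappa|x-x_2|}dx\;\big\langle e^{2\kappa|x_1-x_2|}\big\rangle\le\frac Ck .$$

The bound $P_2\ge1-CV_0^{-1/8}$ follows from (14). For the other bound, let $q_{ii'}$ be the probability that $x_1$ lies in well $i$ and $x_2$ in well $i'$. In the representation (8) without confinement, the impurities are independent and identically distributed given $\omega$. So $q_{ii'}$ is a limit of averages of products $p_i(\omega)p_{i'}(\omega)$, and $2q_{ii'}\le q_{ii}+q_{i'i'}$. By (5) there is a constant integer $s$ with

$$\tfrac12\le\sum_{|i-i'|\le s}q_{ii'}\le(2s+1)P_2 .$$

The variance follows from $\langle n_i\rangle=N/k$ and $\langle n_i(n_i-1)\rangle=N(N-1)P_2/k$. ∎

## 5. Conclusions

We have shown that mutually non-interacting bosonic impurities in a Lieb-Liniger gas form one exponentially localized cluster at every nonzero coupling, whatever their number and whatever the lattice depth. In a deep lattice the cluster shrinks to a single well, and the wave function proposed in [2] becomes exact uniformly in the system size. The proof uses neither the Bethe ansatz nor any decay of bath correlations.

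Our constants depend on $N$ and are far from optimal, so they do not locate the cross-over of a small system. We also make no statement about the overlaps of the states $\Psi_B^i$, which determine the interspecies entropy. The sharp dependence of the cluster size on $g$ and $N$ remains open.

## Appendix A. Local bounds in the ground state

Let $\rho$ be the distance from $x_1$ to the nearest bath atom $y_j$, and let $r=x_1-y_j$ be the signed displacement. Let $D$ be the distance from $x_1$ to the closest of the remaining bath atoms, the other impurities and, in case (M), the ends of $A_1$. Almost everywhere, $\rho$ and $D$ each depend locally on at most two coordinates, so $\Gamma(\rho),\Gamma(D)\le C$. Put

$$\theta_j=e^{-|y_j-x_1|},\qquad\mathcal N=\sum_j\theta_j^2 .$$

**Lemma 6.** *(i) In every confined system, $\langle\mathcal N^2\rangle\le C$ and $\sum_j\langle\theta_j^2|\partial_j\ln\Psi|^2\rangle\le C$. The mean bath density at any displacement in $[-1,1]$ from $x_1$ is at most $C$. In particular, $P(\rho<s)\le Cs$.*

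*(ii) Under the assumptions of Proposition 4 there is a constant $0<d<1/20$ such that $P(r\in I,\ D\ge7d)\ge c|I|$ for every interval $I\subset(-d,d)$.*

*Proof. Step 1: the bounds (i).* Let $H^{(j)}$ be the Hamiltonian without atom $j$. Adding this atom in the constant orbital costs at most $\gamma n_++|g|N/L$, so $H^{(j)}\ge E-C$. The $N$ impurity potentials felt by atom $j$ are form bounded by $-\partial_j^2/4+C$. Hence

$$H-H^{(j)}\ge-\tfrac14\partial_j^2+\gamma\sum_{i\ne j}\delta(y_i-y_j)-C.\tag{A1}$$

The function $f_j=\theta_j\sqrt{1+\mathcal N}$ satisfies $\Gamma(f_j)\le Cf_j^2$. By (2) and (A1),

$$\|\partial_j(f_j\Psi)\|^2+\sum_{i\ne j}\langle f_j^2\,\delta(y_i-y_j)\rangle\le C\langle f_j^2\rangle.\tag{A2}$$

For a finite set $B$ on the ring, integrating outwards from its nearest point gives

$$\int_{\operatorname{dist}(y,B)<s}|\phi|^2\le4s\sum_{p\in B}|\phi(p)|^2+2s^2\int|\phi'|^2.\tag{A3}$$

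Call an atom *isolated* if no other bath atom is closer than $s$. By (A2) and (A3), for $s\le1$ the configurations in which $j$ is not isolated contribute at most $Cs\langle f_j^2\rangle$ to $\langle f_j^2\rangle$. Fix $s$ with $Cs\le1/2$. Isolated atoms contribute at most $C/s$ to $\mathcal N$. Therefore

$$\langle\mathcal N(1+\mathcal N)\rangle=\sum_j\langle f_j^2\rangle\le C\langle1+\mathcal N\rangle,$$

which bounds $\langle\mathcal N^2\rangle$. Summing (A2) over $j$ gives the kinetic bound. The density bound follows from $\sup|\phi|^2\le C\int(|\phi|^2+|\phi'|^2)$, applied to $\theta_j\Psi$ as a function of $y_j$.

*Step 2: energies.* Part (i) holds for each impurity, so the interspecies energy is at most $C$ in modulus. Let $E_B$ be the ground state energy of $H_B$. The corresponding state has uniform density. Multiplying it by sine orbitals on the arcs, if any, gives $E\le E_B+C$. Every impurity therefore has kinetic energy at most $C$. By the Sobolev inequality in $x_1$ and part (i),

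$$P(x_1\text{ is within }s\text{ of another particle or of an end of }A_1)\le Cs.\tag{A4}$$

In case (P) this follows from (i) and $|x_1-x_2|\ge1/2$.

*Step 3: large holes are rare.* We show that $P(\rho\le R)\ge1/2$ for some constant $R\ge\max\{1,1/n_-\}$. This is trivial if $L\le2R$, so let $L>2R$, which implies $N_B\ge2$.

For $s=2L/N_B$, at most half of the atoms are isolated. Summing (A3) over all atoms in the ground state of $H_B$ gives $N_B/2\le CE_B$. Thus $E_B\ge cL$.

A bath state that vanishes whenever an atom enters a given arc of length $R$ can be viewed as a state on a ring of length $L-R$. By scaling, its energy is at least $E_BL/(L-R)\ge E_B+cR$. For each fixed $x$ this applies to $f\Psi$ with $f=\min\{1,(2\rho/R-1)_+\}$. Combining it with (2) and step 2 gives $cR\langle f^2\rangle\le C$. Hence $P(\rho>R)\le C/R$, and we fix $R$ large.

*Step 4: moving one atom.* Now let $\xi'$ denote all coordinates except $y_1$, and put

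$$\Phi(\xi')^2=N_B\int\theta_1^2\Psi^2\,dy_1,\qquad F=\frac{\theta_1\Phi}{\sqrt{1-e^{-L}}} .$$

Then $\|F\|^2=\|\Phi\|^2=\langle\mathcal N\rangle$. The Cauchy-Schwarz inequality for the gradients, together with (A1) and (2), gives

$$\langle\Phi|H^{(1)}-E|\Phi\rangle\le N_B\langle\theta_1\Psi|H^{(1)}-E|\theta_1\Psi\rangle\le C .$$

Passing from $\Phi$ to $F$ adds a kinetic energy of at most $C\|\Phi\|^2$. The cross term in $\partial_{x_1}$ vanishes because $\int\theta_1^2\,dy_1$ is constant. It also adds an interaction energy of at most $C\langle\mathcal N^2+\mathcal N\rangle$. So $\langle F|H-E|F\rangle\le C$.

The ground state representation (2) with $f=F/\Psi$ gives $\int F^2|\partial_{y_1}\ln(F/\Psi)|^2\le C$. Since $|\partial_{y_1}\ln F|=1$, we conclude that

$$\int\Phi^2\,\mathcal K\,d\xi'\le C,\qquad\mathcal K(\xi')=\int_{|y_1-x_1|\le R}|\partial_{y_1}\ln\Psi|^2\,dy_1.\tag{A5}$$

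Let $\nu$ be the measure with density $N_B\theta_1^2\Psi^2$. By step 3, $\nu(|y_1-x_1|\le R)\ge e^{-2R}/2$. Let $\mathcal G$ be the set of $\xi'$ for which $\mathcal K\le K_0$ and for which $x_1$ is at least $7d$ away from all other particles in $\xi'$ and, in case (M), from the ends of $A_1$. By (A5), (A4) and $\langle\mathcal N^2\rangle\le C$,

$$\nu(\xi'\notin\mathcal G)\le C/K_0+C\sqrt d .$$

Choose $K_0$ and $d$ so that this is at most $e^{-2R}/4$.

For $\xi'\in\mathcal G$, the function $\ln\Psi$ varies by at most $\sqrt{2RK_0}$ on $|y_1-x_1|\le R$. Therefore

$$N_BP(x_1-y_1\in I,\ \xi'\in\mathcal G)\ge\frac{|I|}{2R}\,e^{-2\sqrt{2RK_0}}\,\frac{e^{-2R}}4 .$$

On this event $y_1$ is the nearest atom and $D\ge7d$. The analogous events for the $N_B$ atoms are disjoint, which proves (ii). ∎

## Appendix B. Derivation of Lemma 5

Take $d$ from Lemma 6 and put $\varepsilon=\tau^{2/5}$, with $\tau$ small. Subscripts denote times. We write $O(\tau^\infty)$ for terms that are smaller than every power of $\tau$, uniformly in the sense of section 2.

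Let $0\le\eta\le1$ be a Lipschitz function of $\rho$ and $D$. We require $\eta=1$ for $\rho\le d/2$, $D\ge7d$, and $\eta=0$ unless $\rho<d$, $D>6d$. Put $G=\eta\operatorname{sgn}r$. Let $j$ be the atom nearest to $x_1$ at time $0$, let $\sigma$ be the sign of its bridge at time $\tau/2$, and define

$$\mathcal I=\langle G_0\,\sigma\rangle .$$

*Step 1: reduction to $\mathcal I$.* Let $\mathcal T$ be the event that $x_1$, $\rho$ and $D$ each oscillate by at most $\varepsilon$ on $[0,\tau]$. By (4), $P(\mathcal T^c)=O(\tau^\infty)$.

On $\mathcal T\cap\{\eta_0+\eta_\tau>0\}$, atom $j$ remains the nearest one throughout and moves by at most $3\varepsilon$. All other particles stay more than $5d$ away from $x_1(0)$. Hence $\sigma_z=\sigma$ whenever $|z-x_1(0)|<d$. If $\eta_0>0$, all these $z$ belong to $U$. So

$$\int_U\big\langle G\,\mathbf 1\{|z-x_1|<d\}\,u_z\big\rangle\,dz=2d\,\mathcal I+O(\tau^\infty).$$

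By the Cauchy-Schwarz inequality, it suffices to prove $|\mathcal I|\ge c\tau$ for all small $\tau$ and then to fix $\tau$.

On the same event, $\sigma$ is unchanged by time reversal. Reversibility therefore gives

$$2\mathcal I=\langle(G_0+G_\tau)\,\sigma\rangle+O(\tau^\infty).\tag{B1}$$

*Step 2: a two-body computation.* Let $\mathcal F$ be generated by $\xi_0$, the lifted endpoints of $x_1$ and $y_j$, and the complete paths of all other particles. Let $\mathcal T'\in\mathcal F$ be the event that

- $\rho_0\le2d$;
- the net displacements of $x_1$ and $y_j$ are at most $3\varepsilon$;
- all other paths and, in case (M), the ends of $A_1$ keep a distance of more than $5d$ from $x_1(0)$.

Let $\mathcal S$ be the event that $x_1$ and $y_j$ stay within $3d$ of $x_1(0)$. By step 1, we may restrict (B1) to $\mathcal T'\cap\mathcal S$ at the cost of $O(\tau^\infty)$.

On $\mathcal T'$, given $\mathcal F$ and $\mathcal S$, the two paths are independent Brownian bridges reweighted by

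$$\mathbf 1_{\mathcal S}\exp\Big[-g\mathcal L-\int_0^\tau V(x_1(t))\,dt\Big],\qquad\mathcal L=\mathcal L(x_1-y_j).$$

In case (P) the first bridge is constant. The unweighted bridges have the following properties.

- The event $\mathcal S^c$ has probability $O(\tau^\infty)$.
- The variable $\mathcal L/\sqrt\tau$ has Gaussian tails, uniformly in the endpoints [15].
- If $\rho_0>8\varepsilon$, then $\mathcal L=0$ except with probability $O(\tau^\infty)$.
- The mean of $\sigma\,e^{-\int V}$ is zero, by independence.

Expanding to first order in $g\mathcal L$, with normalization $1+O(\sqrt\tau)$, we obtain

$$\langle\sigma\,|\,\mathcal F,\mathcal S\rangle=-g\sqrt\tau\,\Lambda\Big(\frac{r_0}{\sqrt\tau},\frac{r_\tau}{\sqrt\tau}\Big)+O(\tau)\,\mathbf 1\{\rho_0\le8\varepsilon\}+O(\tau^\infty),\tag{B2}$$

where $\sqrt\tau\,\Lambda$ is the bridge average of $\sigma\mathcal L$.

To compute $\Lambda$, rescale to $\tau=1$ and condition on the midpoint $\zeta$ of the bridge of $y_j$, a centred Gaussian of variance $1/4$. This gives

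$$\Lambda(a,b)=\int_0^1\mathbb E\Big[\operatorname{sgn}\zeta\;p_{v_t}\big((1-t)a+tb-\alpha_t\zeta\big)\Big]dt .$$

Here $p_v$ is the centred Gaussian density of variance $v$, $\alpha_t=1-|2t-1|$ and $v_t=(1+1/m)t(1-t)-\alpha_t^2/4$. The function $\Lambda$ is bounded and continuous, and $\Lambda(-a,-b)=-\Lambda(a,b)$. Since $p_v(l-s)>p_v(l+s)$ for $l,s>0$, it is strictly positive for $a,b>0$. Thus

$$(\operatorname{sgn}a+\operatorname{sgn}b)\,\Lambda(a,b)\ge0\qquad(ab\ne0).\tag{B3}$$

Insert (B2) into (B1), and replace $\eta_\tau$ by $\eta_0$. On $\mathcal T$ these differ by at most $C\varepsilon$. Moreover $\Lambda=O(\tau^\infty)$ unless $\rho_0\le8\varepsilon$, which by Lemma 6(i) has probability at most $C\varepsilon$. The total error is $O(\tau\varepsilon+\sqrt\tau\,\varepsilon^2)=O(\tau^{13/10})$, so

$$2\mathcal I=-g\sqrt\tau\,\big\langle\eta_0(\operatorname{sgn}r_0+\operatorname{sgn}r_\tau)\Lambda\;\mathbf 1_{\mathcal T'\cap\mathcal S}\big\rangle+O(\tau^{13/10}).\tag{B4}$$

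*Step 3: size of the main term.* Let $\varphi$ be the trapezoidal function supported in $[K,4K]$ and equal to one on $[2K,3K]$. Put $\psi=\eta\,\varphi(r/\sqrt\tau)$ and $\lambda_K=\min_{[K,4K]^2}\Lambda>0$. By (B3), the average in (B4) is at least $2\lambda_K\langle\psi_0\psi_\tau\rangle-O(\tau^\infty)$.

For $4K\sqrt\tau\le d/2$, Lemma 6 gives

$$\langle\psi^2\rangle\ge cK\sqrt\tau,\qquad\langle\Gamma(\psi)\rangle\le C\Big(\frac1{K^2\tau}+1\Big)K\sqrt\tau,$$

with constants independent of $K$. Choose first $K$ large and then $\tau$ small. Inequality (3) yields $\langle\psi_0\psi_\tau\rangle\ge c\sqrt\tau$. Since $g\neq0$, (B4) gives $|\mathcal I|\ge c\tau$ for all small $\tau$, which proves Lemma 5. ∎

## References

[1] A. Klein, M. Bruderer, S. R. Clark and D. Jaksch, New J. Phys. **9**, 411 (2007).

[2] K. Keiler, S. Krönke and P. Schmelcher, *Correlation induced localization of lattice trapped bosons coupled to a Bose-Einstein condensate*, arXiv:1712.05189.

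[3] K. Keiler and P. Schmelcher, *State engineering of impurities in a lattice by coupling to a Bose gas*, arXiv:1808.09259.

[4] A. S. Dehkharghani, A. G. Volosniev and N. T. Zinner, *Coalescence of two impurities in a trapped one-dimensional Bose gas*, arXiv:1712.01538.

[5] D. Huber, H.-W. Hammer and A. G. Volosniev, *In-medium bound states of two bosonic impurities in a one-dimensional Fermi gas*, arXiv:1908.02483.

[6] V. R. Yordanov and F. Isaule, arXiv:2207.09309; F. Isaule, A. Rojo-Francàs and B. Juliá-Díaz, arXiv:2402.03070.

[7] M. Will, G. E. Astrakharchik and M. Fleischhauer, *Polaron interactions and bipolarons in one-dimensional Bose gases in the strong coupling regime*, arXiv:2101.11997.

[8] R. L. Frank, E. H. Lieb and R. Seiringer, *Binding of polarons and atoms at threshold*, arXiv:1106.0729.

[9] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[10] M. Schecter and A. Kamenev, Phys. Rev. Lett. **112**, 155301 (2014).

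[11] J. Gärtner, F. den Hollander and G. Maillard, *Intermittency on catalysts*, arXiv:0706.1171.

[12] H. Lacoin, Commun. Math. Phys. **294**, 471 (2010).

[13] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988); M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. (de Gruyter, 2011), section 5.7.

[14] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[15] J. Pitman, *The distribution of local times of a Brownian bridge*, Séminaire de Probabilités XXXIII, 388 (1999).
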